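\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\op}{\mathrm{op}}

\title{Optimal Rates for Log-concave Density Estimation\\ with Independent Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating a log-concave density on $\R^d$ whose coordinates are independent after an unknown linear change of variables. Up to absolute constants, $(d/\epsilon)^{5/4}+d^2\log(d)/\epsilon$ samples are necessary and sufficient for squared Hellinger error $\epsilon$. Maximum likelihood attains this bound with no moment, smoothness or identifiability assumption. The earlier bound of Kubal, Campbell and Robeva was $\tilde O_d(\epsilon^{-4})$, for orthogonal changes of variables and under moment assumptions. Under their assumptions we reach the optimal dependence $\epsilon^{-5/4}$ in polynomial time, by adding a quantile regression step to their algorithm. Without such assumptions, polynomial-time estimation even to constant accuracy would yield efficient quantum algorithms for worst-case lattice problems.
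\end{abstract}

\section{Introduction}

A density is log-concave if its logarithm is concave. On the line, such a density can be estimated from $n$ samples with squared Hellinger risk of order $n^{-4/5}$. In dimension $d\ge2$ the minimax risk is at least of order $n^{-2/(d+1)}$ \cite{KS}. Kubal, Campbell and Robeva \cite{KCR} showed that the dimension disappears from the exponent if the coordinates are independent after an unknown rotation. Their estimator finds the rotation by principal or independent component analysis (PCA or ICA) and then fits each marginal. Under moment assumptions it has error $\epsilon$ with $\tilde O_d(\epsilon^{-4})$ samples, far more than the $\epsilon^{-5/4}$ needed on the line.

We close this gap, find the exact dependence on $d$, and study when the optimal rate can be reached efficiently.

\subsection{Prior work}

Samworth and Yuan \cite{SY} introduced the model with a general invertible mixing matrix and proved that its maximum likelihood estimator (MLE) is consistent. As noted in \cite{KCR}, no finite-sample rate was available in their setting.

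The closest result to ours is \cite[Theorem 3.7]{KCR}. It rests on a stability bound, of order $K_d\|I-A\|_{\op}^{1/2}$, for the squared Hellinger distance between a log-concave density and its image under $A$. If the score function is $\alpha$-H\"older, the cost of the unmixing step in \cite{KCR} drops from $\epsilon^{-4}$ to $\epsilon^{-2/(1+\alpha)}$. Samarov and Tsybakov \cite{ST} had earlier obtained optimal rates for smooth components. Smoothness excludes uniform and exponential components, whose jumps make the density very sensitive to errors in the unmixing matrix. For that matrix alone, optimal root-$n$ bounds under a kurtosis condition are due to Auddy and Yuan \cite{AY}. Jia, Kothari and Vempala \cite{JKV} learn affine images of the cube robustly in total variation.

Our algorithm uses the regression quantiles of Koenker and Bassett \cite{KB} at an adaptively chosen level. The principle that one tail event nearly captures the Hellinger distance between a log-concave density and its translate appears in Compton and Valiant \cite{CV}. Compton and Schramm \cite{CS} use it for linear regression with symmetric log-concave errors, and Wang and Gao \cite{WG} express the two-point rate for location through dyadic quantile gaps. Lemma~\ref{lem:quant}(c) is a version of this principle. In our problem the errors need not be symmetric and the regressors depend on them.

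Our hard instances hide non-Gaussian directions in a Gaussian, as in \cite{DKS}. The computational lower bound starts from the continuous learning with errors (CLWE) problem of Bruna, Regev, Song and Tang \cite{BRST}. It adapts their rejection sampling argument, which they applied to Gaussian mixtures.

\subsection{Problem}

Let $\cS$ be the set of log-concave densities on $\R$ with mean zero and variance one. Let $\F_d$ be the set of densities of random vectors
\begin{equation}\label{eq:model}
X=AS+\mu,
\end{equation}
where $A$ is invertible, $\mu\in\R^d$, and $S_1,\dots,S_d$ are independent with densities $f_1,\dots,f_d\in\cS$. This is the class of \cite{SY}. The class of \cite{KCR}, denoted $\F_d^\perp$, is the subclass in which $\mu=0$ and the columns of $A$ are orthogonal. We want to estimate $p\in\F_d$ from $n$ independent samples under the loss $h^2(p,q)=1-\int\sqrt{pq}$. Put
\[
r(n,d)=\min\Big\{1,\ \frac{d}{n^{4/5}}+\frac{d^2\log d}{n}\Big\}.
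\]

\subsection{Summary of contributions}

The minimax risk over either class is of order $r(n,d)$ for all $n$ and $d$, and the MLE of \cite{SY} attains it (Theorems~\ref{thm:mle} and \ref{thm:lower}). The factor $\log d$ is necessary, although the mixing matrix has only $d^2$ parameters.

The PCA-based estimator of \cite{KCR} in fact needs only order $\epsilon^{-2}$ samples for fixed $d$, and this exponent is exact (Section~\ref{sec:stab}). We improve it to $\epsilon^{-5/4}$ by solving $O(d\log n)$ linear programs (Theorem~\ref{thm:refine} and Corollary~\ref{cor:pilot}). This method uses the moment assumptions of \cite{KCR} to get started. Under a standard lattice assumption, no polynomial-time method works on the whole class (Theorem~\ref{thm:hard}). Table~\ref{tab} collects the sample complexities.

\begin{table}[h]
\centering\small
\caption{Sample sizes for squared Hellinger error $\epsilon$. The assumptions and $G$ are defined in Section~\ref{sec:setup}. Constants are absolute in the second and third rows, and depend on the parameters of M2 in the last.}\label{tab}
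\medskip
\begin{tabular}{lll}
\toprule
Estimator & Assumption & Number of samples\\
\midrule
\cite{KCR} & M1 or M2 & $\tilde O_d(\epsilon^{-4})$\\
MLE, and lower bound & none & $(d/\epsilon)^{5/4}+d^2\log(d)/\epsilon$\\
Algorithm~\ref{alg} with PCA & M1 & $(d/\epsilon)^{5/4}+G^2d^2\log^2(Gd/\epsilon)/\epsilon$\\
Algorithm~\ref{alg} with ICA & M2 & $(d/\epsilon)^{5/4}+d^2\log(d)/\epsilon+d^2\log^2d$\\
\bottomrule
\end{tabular}
\end{table}

\section{Set-up and algorithms}\label{sec:setup}

We write $c,C$ for positive absolute constants that may change between lines, $\|\cdot\|$ for the Euclidean norm, and $P_n$ for a sample average. Applied to random vectors, $h$ refers to their laws. Recall that $h$ is an affine invariant metric, that $h^2$ is jointly convex and subadditive over products, and that $h^2\le\TV\le\sqrt2\,h$. Since $\log n\le5\log d+5n^{1/5}/d$,
\begin{equation}\label{eq:r}
\min\{1,\ dn^{-4/5}+d^2\log(n)/n\}\le6\,r(n,d).
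\end{equation}

Linear combinations of independent log-concave variables are log-concave, and so are distribution and survival functions of log-concave densities. We also use three published facts.
\begin{enumerate}
\item[(F1)] Every $f\in\cS$ satisfies $\|f\|_\infty\le1$ and $f(0)\ge1/8$ \cite[Lemma 5.5]{LV}, and $f(x)\le Ce^{-c|x|}$ \cite{KS}.
\item[(F2)] For an absolute $\eta_1>0$, the log-concave densities with mean in $[-1,1]$ and variance in $[1-\eta_1,1+\eta_1]$ have Hellinger bracketing entropy at most $Cu^{-1/2}$ at every scale $u>0$ \cite{KS}.
\item[(F3)] The univariate log-concave MLE from $n\ge2$ samples of a log-concave density has expected squared Hellinger error at most $Cn^{-4/5}$ \cite{KS}.
\end{enumerate}

\begin{definition}[Plug-in estimator]
For an invertible matrix $W$ with rows $w_i$, let $\hat f_i$ be the univariate log-concave MLE of $w_i\cdot X^{(1)},\dots,w_i\cdot X^{(n)}$, and set
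\[
\hat p_W(x)=|\det W|\prod_{i=1}^d\hat f_i(w_i\cdot x).
\]
\end{definition}

This estimator is affine equivariant and unchanged by rescaling the rows of $W$. Write $\ell(q)=\sum_j\log q(X^{(j)})$. For $n\ge d+1$, a maximizer of $\ell$ over $\F_d$ exists almost surely and has the form $\hat p_{\hat W}$ \cite{SY}. The estimator of \cite{KCR} is $\hat p_W$ with $W$ computed from a separate sample, under one of two assumptions on $p\in\F_d^\perp$.

\paragraph{Moment assumption M1.} The eigenvalues of $\Sigma=\E XX^T$ differ pairwise by at least $\Delta>0$. We put $G=\|\Sigma\|_{\op}/\Delta$.

\paragraph{Moment assumption M2.} We have $|\E S_i^4-3|\ge1/\mu_4$ for all $i$, and $\operatorname{cond}(A)\le\kappa$. The upper moment bounds also required in \cite{KCR} follow from (F1).

\medskip
Our algorithm uses PCA or ICA only as a \emph{pilot}, that is, as a source of vectors $\hat a_1,\dots,\hat a_d$ that approximate the directions of the columns of $A$. The pilot error is
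\[
\delta_i=\tan\angle(A^{-1}\hat a_i,\ \R e_i),\qquad \delta^2=\sum_i\delta_i^2,
\]
where the components may be labelled in any order. Let $\rho_\tau(x)=\tau x+(-x)_+$ be the quantile loss. For a sufficiently large absolute constant $C_0$, set
\[
\lambda^2=\frac{d+\log n}{n},\qquad \cT=\{2^{-j}:\ j\ge2,\ 2^{-j}\ge C_0\lambda^2\}.
\]

\begin{algorithm}[Refined estimator]\label{alg}
The input is a pilot and two independent samples $Y^{(1)},\dots,Y^{(n)}$ and $X^{(1)},\dots,X^{(n)}$, both independent of the pilot. Let $\bar Y$ be the mean of the first sample.
\begin{enumerate}
\item For each $i\le d$, $\chi\in\{\pm1\}$ and $\tau\in\cT\cup\{1/2\}$, let $(w_{i,\chi,\tau},q_{i,\chi,\tau})$ solve the linear program
\[
\min_{w\in\R^d,\ q\in\R}\ \sum_{j=1}^n\rho_\tau\big(w\cdot(Y^{(j)}-\bar Y)-q\big)\quad\text{subject to}\quad w\cdot\hat a_i=\chi.
\]
\item For each $i$, choose $(\chi,\tau)\in\{\pm1\}\times\cT$ to minimize $(q_{i,\chi,2\tau}-q_{i,\chi,\tau})/\sqrt\tau$, and set $\hat w_i=w_{i,\chi,\tau}$.
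\item Return $\hat p=\hat p_{\hat W}$, computed from the $X^{(j)}$, where $\hat W$ has rows $\hat w_i$.
\end{enumerate}
If $\cT$ is empty or $\hat W$ is singular, return any density.
\end{algorithm}

Step 2 looks for the sharpest edge of the $i$th component. A sharp edge makes the density sensitive to $\hat w_i$, but it also lets Step 1 estimate $\hat w_i$ faster than root-$n$. As in \cite{KCR}, we treat the univariate MLE, a finite-dimensional convex program, as a computational primitive.

\section{Analysis and sample complexities}

We first bound the effect of an inexact unmixing matrix. We then give the minimax rate, the guarantee for Algorithm~\ref{alg}, and the hardness result. The longer proofs are in Appendix~\ref{app:A}.

\subsection{Stability and error bounds}\label{sec:stab}

For $f\in\cS$ let $\omega_f(t)=h^2(f,f(\cdot-t))$, and write $\omega_i=\omega_{f_i}$. This modulus is of order $t^2$ for a Gaussian and of order $|t|$ for a uniform density.

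\begin{theorem}[Hellinger stability]\label{thm:stab}
Let $S$ be as in \eqref{eq:model}, let $B\in\R^{d\times d}$ have rows $b_i$, and let $v\in\R^d$. Then
\[
h^2\big(S,(I+B)S+v\big)\le C\Big(\sum_i\omega_i(\|b_i\|)+\sum_i|B_{ii}|+\|B\|_F^2+\|v\|_1\Big).
\]
In particular, the left side is at most $C\sqrt d\,(\|B\|_F+\|v\|)$.
\end{theorem}

\begin{proposition}[Error of the plug-in estimator]\label{prop:plug}
Let $p\in\F_d$ and $n\ge2$. Let $W$ be a fixed invertible matrix with $WA=D(I+B)$, where $D$ is diagonal and $B$ has zero diagonal. Then
\[
\E h^2(\hat p_W,p)\le C\Big(dn^{-4/5}+\sum_i\omega_i(\|b_i\|)+\|B\|_F^2\Big).
\]
\end{proposition}

\begin{proof}
In the coordinates $D^{-1}W(x-\mu)$, the truth is the law of $(I+B)S$. Its $i$th marginal $g_i$ is the log-concave density of $S_i+b_i\cdot S$, and $b_i\cdot S$ is independent of $S_i$. Convexity and Lemma~\ref{lem:shift}(a) give $h^2(g_i,f_i)\le\E\,\omega_i(b_i\cdot S)\le4\omega_i(\|b_i\|)$. Pass from the estimator to $\bigotimes g_i$, then to $\bigotimes f_i$, then to the law of $(I+B)S$. The three steps are bounded by (F3), by the last inequality, and by Theorem~\ref{thm:stab}.
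\end{proof}

Since $\omega_i(t)\le|t|$, a root-$n$ estimate of $W$ gives error $O_P(n^{-1/2})$ for fixed $p$. This already improves the exponent in \cite{KCR} from $4$ to $2$. A better exponent requires a different estimator.

\begin{remark}[Why refinement is needed]
Let $Z\sim p$ be uniform on $[-2,2]\times[-1,1]$, and rotate the axes by a small angle $\theta$. Let $q$ be the product of the marginals of $p$ in the rotated axes. Under $q$, the original first coordinate has the law of
\[
Z_1\cos^2\theta+Z_1'\sin^2\theta+(Z_2-Z_2')\sin\theta\cos\theta,
\]
with $Z'$ an independent copy of $Z$. This exceeds $2$ with probability at least $c|\theta|$, so $h^2(p,q)\ge c|\theta|$. If $p'$ is any product density in the rotated axes, comparing marginals gives $h(p',q)\le\sqrt2\,h(p',p)$. Hence $h^2(p',p)\ge c|\theta|$. The PCA angle has a nondegenerate normal limit at scale $n^{-1/2}$, so the PCA-based estimator has risk at least $cn^{-1/2}$ for large $n$.
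\end{remark}

\subsection{The minimax sample complexity}

\begin{theorem}[Risk of maximum likelihood]\label{thm:mle}
Let $p\in\F_d$ and $n\ge d+1$. Let $\hat W$ be any invertible matrix, depending on the sample, with $\ell(\hat p_{\hat W})\ge\ell(p)$. Then
\[
\E h^2(\hat p_{\hat W},p)\le C\,r(n,d).
\]
\end{theorem}

Every MLE over $\F_d$ satisfies the hypothesis. If $p\in\F_d^\perp$, so does every maximizer of $\ell(\hat p_W)$ over orthogonal $W$. No sample splitting is used, and any number of components may be Gaussian.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
For all $n,d\ge1$ and every estimator $\hat p$, there is $p\in\F_d^\perp$ such that $h^2(\hat p,p)\ge c\,r(n,d)$ with probability at least $1/4$.
\end{theorem}

The two theorems together settle the sample complexity.

\begin{corollary}[Optimal sample complexity]
The minimax risk over $\F_d$ or $\F_d^\perp$ lies between $c\,r(n,d)$ and $C\,r(n,d)$. For $\epsilon$ below an absolute constant, the least sample size with minimax risk at most $\epsilon$ is, up to absolute constants,
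\[
\Big(\frac d\epsilon\Big)^{5/4}+\frac{d^2\log d}{\epsilon}.
\]
\end{corollary}

The logarithm comes from components that oscillate slightly about a Gaussian at frequency $d^{1/4}$. Rotations of such a product give $\exp(cd^2\log d)$ densities whose mutual distances are comparable to their distance from the Gaussian.

\subsection{Estimation in polynomial time}

\begin{theorem}[Risk of the refined estimator]\label{thm:refine}
There is an absolute $c_0>0$ such that, for every $p\in\F_d$, $n\ge2$ and fixed pilot with $\max_i\delta_i\le c_0/\log n$, Algorithm~\ref{alg} satisfies
\[
\E h^2(\hat p,p)\le C\big(r(n,d)+\delta^2\log n\big).
\]
Consequently, $\E h^2(\hat p,p)\le C(r(n,d)+\delta^2\log^2n)$ for every pilot.
\end{theorem}

The pilot error now enters quadratically, as it would for a smooth density. The algorithm does not need to know $\delta$.

\begin{corollary}[PCA and ICA pilots]\label{cor:pilot}
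Let $d\ge2$ and $p\in\F_d^\perp$, and compute the pilot from $n$ further samples.
\begin{enumerate}
\item[(a)] Under M1, the PCA pilot gives $\E h^2(\hat p,p)\le C\big(dn^{-4/5}+G^2d^2\log^2(n)/n\big)$.
\item[(b)] Under M2, let $3d^{-3}\le\gamma<0.99$. There is $K=K(\mu_4,\kappa,\gamma)$ such that, for $n\ge Kd^2\log^2d$, the ICA pilot of \cite{AY,KCR} gives $h^2(\hat p,p)\le K\,r(n,d)$ with probability at least $0.99-\gamma$.
\end{enumerate}
\end{corollary}

The restriction on $\gamma$ is inherited from \cite[Proposition 3.12]{KCR}. The term $dn^{-4/5}$ is unavoidable under either assumption (Remark~\ref{rem:M}).

\subsection{Hardness without moment assumptions}

One would like a polynomial-time estimator with the guarantee of Theorem~\ref{thm:mle} on the whole class. The next result rules this out under the usual hardness assumption of lattice cryptography. We use real arithmetic, as in \cite{BRST}.

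\begin{theorem}[Computational hardness]\label{thm:hard}
Suppose that a randomized algorithm, given samples from any $p\in\F_d^\perp$, runs in time $d^{O(1)}$ and with probability $0.9$ returns a density $\hat p$ with $h^2(\hat p,p)\le0.01$. Suppose also that $\hat p$ can be evaluated in time $d^{O(1)}$. Then GapSVP and SIVP on $m$-dimensional lattices can be approximated within a factor $\tilde O(m)$ in quantum polynomial time.
\end{theorem}

\section{Discussion}

Not knowing the mixing matrix adds a term of order $d^2\log(d)/n$ to the minimax risk, so it costs only a constant factor once $n\ge(d\log d)^5$. Moment assumptions play no role in this statement. Their role is computational: they supply a pilot, from which convex optimization does the rest.

Three questions remain. We have not determined the best second term under M1 or M2 alone, since the family that forces $\log d$ satisfies neither. We have not treated misspecified models. Finally, we have not tested Algorithm~\ref{alg} numerically, and our proof gives no practical value of $C_0$.

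\appendix

\section{Delayed proofs}\label{app:A}

Because $h^2\le1$, we may assume in each upper bound that the claimed bound is below a small absolute constant. When that bound includes $r(n,d)$, this means that $n$ and $n/d^2$ are large.

\subsection{Proof of Theorem~\ref{thm:stab}}

The shift contributes $h^2(S,S+v)\le\sum_i\omega_i(v_i)\le\|v\|_1$, so take $v=0$. We may assume $\|B\|_F\le1/10$. For invertible $M$ put $\mathsf d(M)=h(S,MS)$. Affine invariance gives $\mathsf d(M^{-1})=\mathsf d(M)$ and $\mathsf d(MM')\le\mathsf d(M)+\mathsf d(M')$.

\emph{Triangular maps.} Let $K$ be strictly lower triangular, with rows $k_i$ and $\|K\|_F\le1/2$. The densities of $S$ and $(I+K)^{-1}S$ are $p(z)=\prod_if_i(z_i)$ and $q(z)=\prod_if_i(z_i+k_i\cdot z)$. The products $p_{\le i}$ and $q_{\le i}$ of the first $i$ factors are the marginals of the first $i$ coordinates. Integrating out $z_i$ gives
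\[
\int\sqrt{p_{\le i-1}q_{\le i-1}}-\int\sqrt{p_{\le i}q_{\le i}}
=\int\sqrt{p_{\le i-1}q_{\le i-1}}\;\omega_i(k_i\cdot z)
\le\tfrac12(\E_p+\E_q)\,\omega_i(k_i\cdot z).
\]
Under both laws, $k_i\cdot z$ has second moment at most $4\|k_i\|^2$. Summing over $i$ and using Lemma~\ref{lem:shift}(a),
\begin{equation}\label{eq:tri}
\mathsf d(I+K)^2\le9\sum_i\omega_i(\|k_i\|).
\end{equation}
Reversing the coordinates gives the same bound for strictly upper triangular $K$.

\emph{General maps.} Let $M=I+B$. Define a strictly lower triangular $K$ by taking the first $i-1$ entries of its $i$th row to be $-B_{i,<i}(M_{<i,<i})^{-1}$. Then $\|k_i\|\le\|b_i\|/0.9$, and $U=(I+K)M$ is upper triangular. The $i$th row of $U-I=B+KM$ has norm at most $2.3\|b_i\|$. Also $U_{ii}-1=B_{ii}+(KB)_{ii}$, so
\[
\sum_i|U_{ii}-1|\le\sum_i|B_{ii}|+2\|B\|_F^2.
\]
Write $U=D(I+K')$ with $D$ the diagonal of $U$. Then $D_{ii}\ge0.77$, and $K'$ is strictly upper triangular with $\|k_i'\|\le3\|b_i\|$. Apply \eqref{eq:tri} and Lemma~\ref{lem:shift}(b) to the factors of $M=(I+K)^{-1}D(I+K')$, and use $\omega_i(3t)\le16\,\omega_i(t)$. This proves the first claim. The second follows from $\omega_i(t)\le|t|$ and Cauchy--Schwarz. \qed

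\subsection{Proof of Theorem~\ref{thm:mle}}

By equivariance, assume that $X=S$ and that the rows $\hat w_i$ are unit vectors. Write $\hat p=\hat p_{\hat W}$. We have $\E\|P_nX\|^2=d/n$ and $\E\|P_nXX^T-I\|_F^2\le Cd^2/n$. Hence, outside an event of probability $Cd^2/n$, all $\|X^{(j)}\|\le n$ and the sample covariance is at least $I/4$. We work on this event.

\emph{Step 1: a bound on the fitted marginals.} The values $\hat w_i\cdot X^{(j)}$ lie in $[-n,n]$ and have range $R\ge1/2$. Their MLE $\hat f_i$ is supported on their convex hull. If it has mean $m$ and standard deviation $\sigma$, then (F1) gives $\log\hat f_i(x)\le-\log\sigma+C-c|x-m|/\sigma$. Its likelihood is at least that of the uniform density on the hull, so
\[
-n\log R\le-n\log\sigma+Cn-cR/\sigma.
\]
Therefore $R/\sigma\le Cn\log n$, and $\|\hat f_i\|_\infty\le1/\sigma\le n^2$.

\emph{Step 2: rounding.} Let $\mathcal G=\{w\in n^{-7}\mathbb Z^d:1/2\le\|w\|\le2\}$, so that $\log|\mathcal G|\le Cd\log n$. Each $\hat w_i$ is a convex combination of the vertices of a grid cube containing it. The determinant is linear in each row. We can therefore choose such vertices $w_i'\in\mathcal G$ so that the matrix $W'$ with these rows satisfies
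\[
|\det W'|\ge|\det\hat W|>0.
\]
This choice needs no bound on the conditioning of $\hat W$.

We have $|(w_i'-\hat w_i)\cdot X^{(j)}|\le n^{-5}$. The function $x\mapsto\sup_{|y|\le n^{-5}}\hat f_i(x+y)$ is log-concave and has integral $1+2n^{-5}\|\hat f_i\|_\infty\le1+2n^{-3}$. Normalize it to a density $\tilde f_i$. Then $\TV(\tilde f_i,\hat f_i)\le2n^{-3}$, and $\tilde f_i$ belongs to the class $\mathcal K$ of Lemma~\ref{lem:lr}. The density $\tilde p(x)=|\det W'|\prod_i\tilde f_i(w_i'\cdot x)$ satisfies
\begin{equation}\label{eq:round}
\ell(\tilde p)\ge\ell(\hat p)-2dn^{-2}\ge\ell(p)-1.
\end{equation}

\emph{Step 3: splitting the likelihood ratio.} Let $g_w$ be the density of $w\cdot X$, and let $\zeta=C(n^{-4/5}+d\log(n)/n)$ with $C$ large. By \eqref{eq:r} we may assume that $d\zeta$ is small. By Lemma~\ref{lem:lr} and a union bound, with probability at least $1-1/n$,
\begin{equation}\label{eq:marg}
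\sum_j\log\frac f{g_w}(w\cdot X^{(j)})\le Cn\zeta-cn\,h^2(f,g_w)\qquad\text{for all }w\in\mathcal G,\ f\in\mathcal K.
\end{equation}
For invertible $V$ with rows $v_i\in\mathcal G$, put $p_V(x)=|\det V|\prod_ig_{v_i}(v_i\cdot x)$. Then $\E e^{(\ell(p_V)-\ell(p))/2}\le e^{-nh^2(p_V,p)}$. By Markov's inequality, with probability at least $1-1/n$,
\begin{equation}\label{eq:joint}
\ell(p_V)-\ell(p)\le2\log(n|\mathcal G|^d)-2n\,h^2(p_V,p)\qquad\text{for all such }V.
\end{equation}
Add \eqref{eq:marg} for the $d$ pairs $(w_i',\tilde f_i)$ to \eqref{eq:joint} for $V=W'$. The left sides sum to $\ell(\tilde p)-\ell(p)$, which is at least $-1$ by \eqref{eq:round}. Hence
\[
h^2(\tilde p,p)\le2\sum_ih^2(\tilde f_i,g_{w_i'})+2h^2(p_{W'},p)\le Cd\zeta.
\]

\emph{Step 4: undoing the rounding.} We may now assume $\TV(\tilde p,p)\le0.15$. Let $\tilde X\sim\tilde p$ have mean $m$. For every unit $u$, Chebyshev's inequality under $p$ gives $\Pr(|u\cdot\tilde X|\le2)\ge0.6$. By (F1), the standard deviation of $u\cdot\tilde X$ is then at most $8$, and Chebyshev's inequality under $\tilde p$ gives $|u\cdot m|\le18$.

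Write $\tilde X=W'^{-1}D\tilde S+m$, where $D$ is the diagonal matrix of standard deviations of the $\tilde f_i$, and $\tilde S$ has independent standardized components. We have shown that $\|W'^{-1}D\|_{\op}\le8$ and $\|m\|\le18$. Also $\|D^{-1}\|_{\op}\le8n^2$ by (F1).

Let $q(x)=|\det\hat W|\prod_i\tilde f_i(\hat w_i\cdot x)$, so that $h^2(q,\hat p)\le2dn^{-3}$. The map $x\mapsto D^{-1}(\hat Wx-W'm)$ sends $q$ to the law of $\tilde S$. It sends $\tilde p$ to the law of $(I+B)\tilde S+v$, where
\[
B=D^{-1}(\hat W-W')W'^{-1}D,\qquad v=D^{-1}(\hat W-W')m.
\]
Both $\|B\|_F$ and $\|v\|$ are at most $Cdn^{-5}$, so Theorem~\ref{thm:stab} gives $h^2(q,\tilde p)\le C/n$. Thus $h^2(\hat p,p)\le Cd\zeta$ outside an event of probability $Cd^2/n$. Now apply \eqref{eq:r}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\phi_d$ be the standard Gaussian density on $\R^d$ and $\phi=\phi_1$. In this proof, norms and inner products of functions are taken in Gaussian $L^2$. We use Fano's inequality in the following form. Suppose that $L\ge16$ densities $p_j$ have pairwise squared Hellinger distances at least $\eta$, and that $n\,\mathrm{KL}(p_j\|\phi_d)\le\frac12\log L$ for all $j$. Then every estimator has loss at least $\eta/4$ with probability at least $1/4$ under some $p_j$.

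For a smooth even $u$ with $\int u\phi=0$ and $|u|,|u''|\le1/5$, set
\[
f_u=\phi\,(1+u)^2/(1+\|u\|^2).
\]
This is an even density. It is log-concave because $(\log f_u)''\le-1+2|u''|/(1+u)\le-1/2$. So every rotated product of such densities lies in $\F_d^\perp$. Bounding KL by the chi-squared divergence gives
\begin{equation}\label{eq:kl}
\mathrm{KL}(f_u\|\phi)\le\|2u+u^2\|^2\le5\|u\|^2.
\end{equation}
We prove one lower bound for each term of $r(n,d)$.

\emph{Unknown marginals.} Fix a nonzero smooth $\psi$ with compact support in $(0,1)$ and $\int\psi=0$. Let $k=32\lceil n^{1/5}\rceil$, let $a$ be a small absolute constant, and for $\theta\in\{\pm1\}^k$ put
\[
u_\theta(z)=\frac a{k^2\phi(z)}\sum_{l=1}^k\theta_l\,\psi(k|z|-l+1).
\]
These functions are supported in $[-1,1]$ and satisfy the conditions above. The number $s=\|u_\theta\|^2\le Ca^2k^{-4}$ does not depend on $\theta$, and
\[
h^2(f_{u_\theta},f_{u_{\theta'}})=\frac{\|u_\theta-u_{\theta'}\|^2}{2(1+s)}\ge ca^2k^{-5}\,\#\{l:\theta_l\ne\theta'_l\}.
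\]
The Varshamov--Gilbert lemma gives $L\ge2^{dk/8}$ arrays in $\{\pm1\}^{d\times k}$, any two differing in at least $dk/8$ places. The corresponding product densities have pairwise $h^2\ge1-\exp(-ca^2dk^{-4})$. By \eqref{eq:kl}, $n\,\mathrm{KL}\le5nds\le Ca^2dk\le\frac12\log L$ for small $a$. This gives the lower bound $c\min\{1,dn^{-4/5}\}$.

\begin{remark}\label{rem:M}
Multiplying the $i$th coordinate by $2^i$ makes this family satisfy M1. Replacing $\phi$ by the density proportional to $e^{-z^2/2-z^4}$, which has negative excess kurtosis, makes it satisfy M2 for small $a$. The argument is unchanged in both cases.
\end{remark}

\emph{Unknown rotation.} For bounded $d$, the second term of $r(n,d)$ is dominated by the first. So let $d$ be large, and put $k=d^{1/4}$ and $\epsilon=a\min\{1,d^2\log(d)/n\}$, with a small absolute $a\le1/400$. Let $g(z)=\cos(kz)-e^{-k^2/2}$. For unit vectors $w,w'$,
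\[
\int g(w\cdot x)\,g(w'\cdot x)\,\phi_d(x)\,dx=e^{-k^2}\big(\cosh(k^2\,w\cdot w')-1\big).
\]
In particular $\|g\|^2\ge1/4$. The function $u=\sqrt{\epsilon/d}\;g/\|g\|$ therefore satisfies $|u''|\le2\sqrt\epsilon$ and $|u|\le4\sqrt\epsilon$. For orthogonal $W$, let $p_W(x)=\prod_if_u(w_i\cdot x)$. By \eqref{eq:kl}, $\mathrm{KL}(p_W\|\phi_d)\le5\epsilon$.

Expand
\[
\sqrt{p_W/\phi_d}=(1+\epsilon/d)^{-d/2}(1+T_W+R_W),\qquad T_W(x)=\sum_iu(w_i\cdot x).
\]
The products of the $u(w_i\cdot x)$ over distinct index sets are orthogonal. So $\|T_W\|^2=\epsilon$ and $\|R_W\|^2=(1+\epsilon/d)^d-1-\epsilon\le\epsilon^2$. With $U=WW'^T$,
\[
\langle T_W,T_{W'}\rangle=\frac\epsilon d\sum_{i,j}\Gamma(U_{ij}),\qquad\Gamma(t)=\frac{\sinh^2(k^2t/2)}{\sinh^2(k^2/2)}.
\]
On $(0,1]$ the ratio $\Gamma(t)/t^2$ increases to $1$, and $\Gamma(t)\le e^{-k^2(1-t)}$. Since the rows of $U$ are unit vectors, each row sum $\sum_j\Gamma(U_{ij})$ is at most $1$. Let $\eta=2/k^2$. If all entries of a row have absolute value at most $1-\eta$, its sum is at most $e^{-2}/(1-\eta)^2\le1/2$.

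Call $U$ \emph{aligned} if more than $d/2$ of its rows have an entry of absolute value above $1-\eta$. If $U$ is not aligned, then $\langle T_W,T_{W'}\rangle\le3\epsilon/4$, and
\begin{equation}\label{eq:sep}
h^2(p_W,p_{W'})\ge\tfrac12e^{-\epsilon}\big(\sqrt{\epsilon/2}-2\epsilon\big)^2\ge\epsilon/10.
\end{equation}

It remains to find many such matrices. If $\theta$ is uniform on the unit sphere of $\R^q$, then $1-\theta_1^2$ has the $\mathrm{Beta}(\frac{q-1}2,\frac12)$ law, which stochastically dominates $\mathrm{Beta}(\frac{q-1}2,1)$. So $\Pr(|\theta_1|>1-\eta)\le(2\eta)^{(q-1)/2}$. Expose any $\lfloor d/2\rfloor$ rows of a Haar orthogonal matrix one at a time. Each is conditionally uniform on the unit sphere of a subspace of dimension at least $d/2+1$. The matrix is therefore aligned with probability at most
\[
2^d\Big(d\,(4/\sqrt d)^{d/4}\Big)^{\lfloor d/2\rfloor}\le e^{-d^2\log(d)/20}
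\]
for large $d$. Among $L=\lfloor e^{d^2\log(d)/50}\rfloor$ independent Haar matrices, with positive probability every pair satisfies \eqref{eq:sep}. For small $a$ we have $5n\epsilon\le\frac12\log L$, and Fano's inequality completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:refine}}

We may assume that $\cT$ is nonempty. Its least element $\tau_0$ is then below $2C_0\lambda^2$. Let $\bar S=A^{-1}(\bar Y-\mu)$. We work on the event $\|\bar S\|\le1$, which fails with probability at most $d/n$.

\emph{Step 1: change of variables.} Fix $i$ and $\chi$. After a sign change of $S_i$ if necessary, $A^{-1}\hat a_i=(e_i+\nu)/\beta$ with $\beta>0$, $\nu\perp e_i$ and $\|\nu\|=\delta_i$. Put $Z=\chi S_i$ and $U=(\chi S_{-i},1)\in\R^d$. We use the notation $z_\tau,J(\tau),s_\tau$ of Lemma~\ref{lem:quant} for the law of $Z$.

With $v=\chi A^Tw/\beta$, the constraint $w\cdot\hat a_i=\chi$ becomes $v_i=1-\nu\cdot v$. Identify $\nu$ with $(\nu_{-i},0)$. The feasible pairs $(w,q)$ then correspond bijectively to vectors $\theta=(v_{-i},\theta_0)\in\R^d$ through
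\begin{equation}\label{eq:res}
\beta^{-1}\big(w\cdot(Y-\bar Y)-q\big)=\alpha(Z-z_\tau)+\theta\cdot U,\qquad\alpha=\alpha(\theta)=1-\nu\cdot\theta.
\end{equation}
So the linear program minimizes the convex function $\Phi(\theta)=P_n\rho_\tau(\alpha(Z-z_\tau)+\theta\cdot U)$. When $\alpha>0$, put $\vartheta=\theta/\alpha$, so that $1/\alpha=1+\nu\cdot\vartheta$. Since $\rho_\tau$ is positively homogeneous,
\begin{equation}\label{eq:hom}
\Phi(\theta)-\Phi(0)=\alpha\big(\Psi(\vartheta)-\Psi(0)-(\nu\cdot\vartheta)\Psi(0)\big),\qquad\Psi(\vartheta)=P_n\rho_\tau(Z-z_\tau+\vartheta\cdot U).
\end{equation}
In $\Psi$, the regressors $U$ are independent of the error $Z$.

\emph{Step 2: accuracy at each level.} For a large absolute $K$, set
\[
\varrho_\tau=\frac{K\big(\lambda\sqrt\tau+\delta_i\,\tau\log(1/\tau)\big)}{J(\tau)}\le K(\lambda+\delta_i)\frac{\sqrt\tau}{J(\tau)}.
\]
Since $\tau\ge C_0\lambda^2\ge1/n$, we have $\varrho_\tau/s_\tau\le K(C_0^{-1/2}+c_0)$. Having fixed $K$, we choose $C_0$ and $c_0$ to make this ratio as small an absolute constant as we need. Lemma~\ref{lem:growth} then applies. Its conclusions hold for all $i,\chi,\tau$ outside an event of probability $Cd/n$.

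By (F1), $|z_\tau|\le C\log(1/\tau)$. Writing $\bar Z=P_nZ$, we get
\[
\Psi(0)=\tau(\bar Z-z_\tau)+P_n(z_\tau-Z)_+\le C\tau\log(1/\tau).
\]
Because $s_\tau\le8$, we may assume $\delta_i\varrho_\tau\le1/2$. The set $\Omega=\{\theta:\|\theta\|\le\varrho_\tau\alpha(\theta)\}$ is then a compact convex neighbourhood of $0$ on which $\alpha>0$. On its boundary $\|\vartheta\|=\varrho_\tau$, so \eqref{eq:hom} and Lemma~\ref{lem:growth} give
\[
\Phi(\theta)-\Phi(0)\ge\alpha\varrho_\tau\big(J(\tau)\varrho_\tau/10-C\delta_i\,\tau\log(1/\tau)\big)>0
\]
for large $K$. By convexity every minimizer lies in $\Omega$. Its coordinates therefore satisfy
\begin{equation}\label{eq:acc}
\|\hat\vartheta\|\le\varrho_\tau,\qquad|\hat\alpha-1|\le2\delta_i\varrho_\tau.
\end{equation}

\emph{Step 3: the selected level.} Averaging \eqref{eq:res} over the sample gives $q_{i,\chi,\tau}/\beta=\hat\alpha(z_\tau-\bar Z-\hat\vartheta\cdot P_nU)$. Here $\|P_nU\|\le\sqrt2$ and $\delta_i|z_\tau-\bar Z|\le C\delta_i\log n\le C$. By \eqref{eq:acc},
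\[
|q_{i,\chi,\tau}/\beta-(z_\tau-\bar Z)|\le C\varrho_\tau\le s_\tau/16.
\]
With Lemma~\ref{lem:quant}(b), this shows that for $\tau\in\cT$,
\[
\frac14\,\frac{\sqrt\tau}{J(\tau)}\le\frac{q_{i,\chi,2\tau}-q_{i,\chi,\tau}}{\beta\sqrt\tau}\le2\,\frac{\sqrt\tau}{J(\tau)}.
\]
The scale $\beta$ does not depend on $(\chi,\tau)$. Let $I_i$ be the maximum of $J(\tau)^2/\tau$ over both signs $\chi$ and all $\tau\in\cT$. The selected pair then has $\sqrt\tau/J(\tau)\le8/\sqrt{I_i}$. By \eqref{eq:res} and \eqref{eq:acc}, $\hat WA=D(I+B)$, where $D$ is invertible and diagonal, $B$ has zero diagonal, and
\[
\|b_i\|^2\le C(\lambda^2+\delta_i^2)/I_i.
\]

\emph{Step 4: conclusion.} Lemma~\ref{lem:quant}(c) now gives $\omega_i(\|b_i\|)\le C(\lambda^2+\delta_i^2)\log n$. Taking $\tau=1/4$ shows that $I_i\ge1/256$, so $\|B\|_F^2\le C(d\lambda^2+\delta^2)$. We may assume that this is below $1$, so $\hat W$ is invertible. Apply Proposition~\ref{prop:plug} conditionally on the $Y^{(j)}$:
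\[
\E h^2(\hat p,p)\le C\Big(dn^{-4/5}+\frac{d^2\log n+d\log^2n}{n}+\delta^2\log n\Big).
\]
The first claim follows from \eqref{eq:r} and $\log^2n\le Cn^{1/5}$. If some $\delta_i>c_0/\log n$, then $\delta^2\log^2n>c_0^2$ and the second claim is trivial. \qed

\subsection{Proof of Corollary~\ref{cor:pilot}}

(a) Choose coordinates in which $A=\operatorname{diag}(\sigma_1,\dots,\sigma_d)$ with decreasing positive entries. The matrix $P_nXX^T$ equals $\Sigma+AHA$, where $H=P_nSS^T-I$ and $\E\|H\|_F^2\le Cd^2/n$. Outside an event of probability $CG^2d^2/n$ we have $G\|H\|_F\le1/4$, and so $\|AHA\|_{\op}\le\Delta/4$.

Let $x=\hat a_i$ be the $i$th unit eigenvector, with eigenvalue $\hat\lambda_i$. Then $(\hat\lambda_i-\sigma_j^2)x_j=\sigma_j(HAx)_j$. For $j\ne i$, Weyl's inequality gives $|\hat\lambda_i-\sigma_j^2|\ge\Delta/2$. Hence $\sum_{j\ne i}x_j^2\le1/4$, and
\[
\delta_i^2=\frac{\sigma_i^2}{x_i^2}\sum_{j\ne i}\frac{x_j^2}{\sigma_j^2}\le\frac{6\|\Sigma\|_{\op}}{\Delta^2}\|HA\hat a_i\|^2.
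\]
The $\hat a_i$ are orthonormal, so summing gives $\delta^2\le6G^2\|H\|_F^2$. Apply the second claim of Theorem~\ref{thm:refine} and take expectations.

(b) Here $K$ denotes constants that depend on $\mu_4,\kappa,\gamma$. We use \cite[Proposition 3.12]{KCR}, which is derived from \cite{AY}. For $n\ge Kd^2$ and $\gamma\ge3d^{-3}$, it provides unit vectors with $\sum_i\|\hat a_i-a_i\|^2\le Kd^2/n$ with probability at least $1-\gamma$. The $a_i$ are the normalized columns of $A$, suitably ordered and signed.

Once $\|\hat a_i-a_i\|\le1$, orthogonality of the columns gives $\delta_i\le\kappa\tan\angle(\hat a_i,a_i)\le2\kappa\|\hat a_i-a_i\|$. Thus $\delta^2\le Kd^2/n$, and $\delta\le c_0/\log n$ when $n\ge Kd^2\log^2d$. Theorem~\ref{thm:refine}, \eqref{eq:r} and Markov's inequality finish the proof. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

Let $k=\sqrt{8\pi m}$. After rescaling, CLWE with parameters $(\beta,\gamma)=(1/2,2\sqrt m)$ is the following problem. We observe independent pairs $(x,z)$ with $x\sim N(0,I_m)$. Under the null, $z$ is uniform on $[0,1)$ and independent of $x$. Under the alternative,
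\[
z=\frac{k\,w\cdot x}{2\pi}+e\pmod1,\qquad e\sim N\big(0,1/(8\pi)\big),
\]
for a hidden unit vector $w$. By \cite[Corollary 3.2]{BRST}, a polynomial-time distinguisher yields the quantum algorithms in the theorem. We construct one.

Keep $x$ with probability $\frac12+\cos(2\pi z)/(4k^2)$. Under the null, the retained vectors are standard Gaussian. Under the alternative, their density is proportional to
\[
\phi_m(x)\big(1+a\cos(k\,w\cdot x)\big),\qquad a=e^{-\pi/4}/(2k^2).
\]
This density is standard Gaussian on $w^\perp$. Its independent marginal $f$ along $w$ is even and satisfies $(\log f)''\le-1+ak^2/(1-a)<0$. So the density belongs to $\F_m^\perp$. Moreover,
\[
\int\cos(kt)\,(f-\phi)(t)\,dt=\frac{a\operatorname{Var}_\phi(\cos kt)}{1+ae^{-k^2/2}}\ge\frac a5.
\]
Hence $\TV(f,\phi)\ge a/10$ and $h^2(f,\phi)\ge c/m^2$.

Concatenate $\lceil Cm^2\rceil$ retained vectors into one observation of dimension $d=O(m^3)$. Its density $p$ lies in $\F_d^\perp$ in both cases. Under the null $p=\phi_d$. Under the alternative $\TV(p,\phi_d)\ge h^2(p,\phi_d)\ge0.9$ for large $C$.

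Run the assumed algorithm on such observations. When it succeeds, $\TV(\hat p,p)\le0.15$. So $\TV(\hat p,\phi_d)$ is at most $0.15$ under the null and at least $0.75$ under the alternative. Finally, $\TV(\hat p,\phi_d)=\E_{\phi_d}(1-\hat p/\phi_d)_+$ is the mean of a variable with values in $[0,1]$. A constant number of Gaussian draws estimates it well enough to separate the two cases with constant advantage. \qed

\section{Auxiliary lemmas}

\begin{lemma}[Shifts and dilations]\label{lem:shift}
Let $Z\sim f\in\cS$ and $\omega=\omega_f$.
\begin{enumerate}
\item[(a)] We have $\omega(x)\le|x|$, and $\omega(x)\le(1+|x|/t)^2\omega(t)$ for $t>0$. Hence $\E\,\omega(\xi)\le(1+L)^2\omega(t)$ whenever $\E\xi^2\le L^2t^2$.
\item[(b)] For $u\ge1/2$, we have $h^2(Z,uZ)\le4|u-1|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Unimodality gives $\omega(x)\le\TV(f,f(\cdot-x))\le|x|\|f\|_\infty\le|x|$. The function $1-\omega$ is even, and it is log-concave by Pr\'ekopa's theorem. So $\omega$ is nondecreasing on $[0,\infty)$. The triangle inequality makes $\sqrt\omega$ subadditive, and thus $\omega(x)\le\lceil|x|/t\rceil^2\omega(t)$.

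(b) For $u\ge1$, log-concavity and (F1) give $f(x/u)\ge f(x)^{1/u}f(0)^{1-1/u}\ge8^{-(u-1)}f(x)$. Hence $1-h^2(Z,uZ)\ge(8^{u-1}u)^{-1/2}\ge1-2(u-1)$. For $u<1$, use $h(Z,uZ)=h(Z,Z/u)$.
\end{proof}

\begin{lemma}[Univariate likelihood ratios]\label{lem:lr}
Let $\mathcal K$ be the set of log-concave densities supported in $[-2n,2n]$ and bounded by $n^2$. Let $V_1,\dots,V_n$ be independent with any density $g$, and let $Cn^{-4/5}\le\zeta\le1/2$. With probability at least $1-Ce^{-cn\zeta}$,
\[
\sum_j\log\frac fg(V_j)\le Cn\zeta-cn\,h^2(f,g)\qquad\text{for all }f\in\mathcal K.
\]
\end{lemma}

\begin{proof}
We use \cite[Theorem 1]{WS}, which provides absolute $c_1,\dots,c_4>0$ with the following property. If a class of densities has Hellinger bracketing entropy $H$, and $\int_0^{\sqrt2\varepsilon}H^{1/2}(u/c_3)\,du\le c_4\sqrt n\,\varepsilon^2$, then outside an event of probability $4e^{-c_2n\varepsilon^2}$, every $f$ in the class with $2h^2(f,g)\ge\varepsilon^2$ has $\sum_j\log(f/g)(V_j)\le-c_1n\varepsilon^2$.

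Members of $\mathcal K$ have mean in $[-2n,2n]$ and, by (F1), standard deviation in $[1/(8n^2),2n]$. So $\mathcal K$ is covered by $n^C$ affine images of the class in (F2). Its entropy is at most $Cu^{-1/2}+C\log n$, and the integral condition holds for all $\varepsilon^2\ge Cn^{-4/5}$. Applying the theorem with $\varepsilon^2=2^l\zeta$ for $l\ge0$ handles every $f$ with $2h^2(f,g)\ge\zeta$.

For the other $f$, add a point $*$ to the sample space and consider the laws $(1-\zeta)f+\zeta\delta_*$, $f\in\mathcal K$. This class has no larger entropy, and all its members are at distance $2h^2\ge\zeta$ from $g$. The theorem with $\varepsilon^2=\zeta$ gives $\sum_j\log(f/g)(V_j)\le-n\log(1-\zeta)\le2n\zeta$.
\end{proof}

\begin{lemma}[Quantiles of a log-concave density]\label{lem:quant}
Let $f\in\cS$ have distribution function $F$. Put $z_u=F^{-1}(u)$ and $J(u)=f(z_u)$. For $\tau\le1/2$ put $s_\tau=\tau/J(\tau)$.
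\begin{enumerate}
\item[(a)] We have $s_\tau\le8$. For all real $x$, we have $F(z_\tau+x)\le\tau e^{x/s_\tau}$ and
\[
|F(z_\tau+x)-\tau-J(\tau)x|\le\tfrac\tau2(x/s_\tau)^2e^{|x|/s_\tau}.
\]
\item[(b)] For $\tau\le1/4$, we have $s_{2\tau}\le3s_\tau$ and $s_\tau/2\le z_{2\tau}-z_\tau\le3s_\tau/2$.
\item[(c)] Let $\tau_0\le1/4$ be a power of $1/2$. Let $I$ be the maximum of $J(\tau)^2/\tau$ and $J(1-\tau)^2/\tau$ over $\tau=\tau_0,2\tau_0,4\tau_0,\dots,1/4$. Then $\omega_f(t)\le C(\tau_0+It^2)\log(1/\tau_0)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $J'=(\log f)'\circ F^{-1}$ almost everywhere, $J$ is concave and positive on $(0,1)$. So $J(u)/u$ is nonincreasing, $J(u)/(1-u)$ is nondecreasing, and $|J'(u)|\le J(u)/\min(u,1-u)$. Also $J(u)\ge\min(u,1-u)\sup J\ge\min(u,1-u)/8$, which gives $s_\tau\le8$.

(a) The tangent lines of $\log F$ and $\log(1-F)$ at $z_\tau$ give
\[
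1-(1-\tau)e^{-J(\tau)x/(1-\tau)}\le F(z_\tau+x)\le\tau e^{J(\tau)x/\tau}.
\]
Now use $e^y-1-y\le\frac12y^2e^{|y|}$ and $1-\tau\ge\tau$.

(b) On $[\tau,2\tau]$ we have $\frac23J(\tau)\le J\le2J(\tau)$, and $z_{2\tau}-z_\tau=\int_\tau^{2\tau}du/J(u)$.

(c) Let $t_0=\sqrt{\tau_0/I}$, so that $t_0\le s_{\tau_0}$. Split the integral $2\omega_f(t_0)=\int(\sqrt{f(x+t_0)}-\sqrt{f(x)})^2dx$. By (a), the region $x<z_{\tau_0}$ contributes at most $F(z_{\tau_0})+F(z_{\tau_0}+t_0)\le(1+e)\tau_0$. By reflection, the same bound holds for $x>z_{1-\tau_0}-t_0$. By Cauchy--Schwarz, the rest contributes at most
\[
t_0^2\int_{z_{\tau_0}}^{z_{1-\tau_0}}\big((\sqrt f)'\big)^2=\frac{t_0^2}4\int_{\tau_0}^{1-\tau_0}J'(u)^2\,du.
\]
On $[\tau,2\tau]\subset(0,1/2]$ we have $|J'|\le J(\tau)/\tau$. So each dyadic interval adds at most $I$ to the last integral, and likewise in the upper half. Thus $\omega_f(t_0)\le C\tau_0\log(1/\tau_0)$. Lemma~\ref{lem:shift}(a) extends this to all $t$.
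\end{proof}

\begin{lemma}[Growth of the quantile loss]\label{lem:growth}
Let $Z\sim f\in\cS$. Let $U=(N,1)\in\R^d$, where $N$ is independent of $Z$ and has independent components with densities in $\cS$. For $n\ge2$ independent copies, put $\Psi(\vartheta)=P_n\rho_\tau(Z-z_\tau+\vartheta\cdot U)$. There are absolute $C_1,c_1>0$ such that, if $\lambda^2\le\tau\le1/2$ and $C_1\lambda\sqrt\tau/J(\tau)\le\varrho\le c_1s_\tau$, then with probability at least $1-Cn^{-2}$,
\[
\inf_{\|\vartheta\|=\varrho}\Psi(\vartheta)-\Psi(0)\ge J(\tau)\varrho^2/10\qquad\text{and}\qquad P_n(z_\tau-Z)_+\le C\tau.
\]
\end{lemma}

\begin{proof}
Abbreviate $z=z_\tau$, $J=J(\tau)$ and $s=s_\tau$. Fix $\vartheta\neq0$ with $\|\vartheta\|\le\varrho$, and let $\xi=\vartheta\cdot U$. Then $\E\xi^2=\|\vartheta\|^2$, and $\E e^{c|\xi|/\|\vartheta\|}\le C$ by (F1). The difference $\Psi(\vartheta)-\Psi(0)$ is the sample average of
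\[
D=\int_0^\xi\big(\tau-\mathbf 1\{Z<z-x\}\big)\,dx.
\]
By Lemma~\ref{lem:quant}(a),
\[
\big|\E[D\mid\xi]-J\xi^2/2\big|\le\tfrac12J\xi^2\,\frac{|\xi|}s\,e^{|\xi|/s}.
\]
So $0.4J\|\vartheta\|^2\le\E D\le0.6J\|\vartheta\|^2$ when $c_1$ is small.

The integrand of $D$ is bounded by $1$, and it equals $\tau$ unless $Z<z+|\xi|$. For integers $k\ge2$, therefore,
\[
\E|D|^k\le\E\big[|\xi|^k(\tau+F(z+|\xi|))\big]\le2\tau\,\E\big[|\xi|^ke^{|\xi|/s}\big]\le\tau\,k!\,(C\|\vartheta\|)^k.
\]
By Bernstein's inequality, outside an event of probability $2e^{-5n\lambda^2}$,
\[
|P_nD-\E D|\le C\|\vartheta\|(\lambda\sqrt\tau+\lambda^2)\le C\|\vartheta\|\lambda\sqrt\tau.
\]

Take a $0.04\varrho$-net $\mathcal N$ of the sphere of radius $0.9\varrho$, with $|\mathcal N|\le46^d$. Write $Q=\Psi-\Psi(0)$. For large $C_1$, a union bound shows that with probability at least $1-Cn^{-2}$,
\[
0.3J(0.9\varrho)^2\le Q\le0.7J(0.9\varrho)^2\quad\text{on }\mathcal N.
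\]
The convex hull of $\mathcal N$ contains the ball of radius $0.4\varrho$. Since $Q$ is convex, the upper bound also holds on that ball. Given $\|\vartheta\|=\varrho$, choose $x\in\mathcal N$ within $0.04\varrho$ of $0.9\vartheta$, and write $x=0.9\vartheta+0.1y$ with $\|y\|\le0.4\varrho$. Convexity gives
\[
0.9\,Q(\vartheta)\ge Q(x)-0.1\,Q(y)\ge0.23J(0.9\varrho)^2,
\]
which proves the first claim.

For the second, Lemma~\ref{lem:quant}(a) gives $\Pr(z-Z>x)\le\tau e^{-x/8}$ for $x\ge0$. So $\E(z-Z)_+^k\le\tau\,k!\,8^k$ for all $k\ge1$. Since $n\tau\ge\log n$, Bernstein's inequality gives $P_n(z-Z)_+\le C\tau$ with probability at least $1-n^{-2}$.
\end{proof}

\end{document}
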